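\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\F{\mathbb F}\def\G{\mathbb G}\def\H{\mathbb H}
\def\A{\mathbb A}\def\D{\mathbb D}
\def\cala{\mathcal A}\def\calb{\mathcal B}\def\calf{\mathcal F}
\def\calg{\mathcal G}\def\calp{\mathcal P}\def\calv{\mathcal V}
\def\cals{\mathcal S}\def\bfC{\mathbf C}\def\eps{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the dual and backward SDE representation\\
for controlled path-dependent SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
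We give a short proof of a theorem of Fuhrman and Pham: the value of a
path-dependent, possibly degenerate, stochastic control problem equals the value
of a randomized problem, and is given by the minimal solution of a backward SDE
with nonpositive jumps. The assumptions and the weak formulation are those of the
original theorem. One explicit intensity makes the randomized control follow any
given progressive control, and the backward SDE yields an almost sure bound on
the reward which can be integrated under the resulting probability. No
discretization of controls, construction of auxiliary point processes or
projection of compensators is needed.
\end{abstract}

\noindent{\bf MSC Classification (2020):} 60H10, 93E20.

\section{Introduction}

We are concerned with the controlled stochastic differential equation (SDE)
\[
dX_s=b_s(X,\alpha_s)\,ds+\sigma_s(X,\alpha_s)\,dW_s ,
\]
started at time $t$ from a path $x$, and with the value
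\[
v(t,x)=\sup_\alpha\,\E\Big[\int_t^T f_s(X,\alpha_s)\,ds+g(X)\Big].
\]
All the data may depend on the past of $X$, and $\sigma$ may be degenerate. The
randomization method substitutes for $\alpha$ the pure jump process $I$ generated
by a Poisson random measure, and optimizes over equivalent changes of its
intensity. Fuhrman and Pham \cite{FP} proved that this leaves the value unchanged,
and that $v(t,x)=Y_t$, where $Y$ is the minimal solution of a backward SDE (BSDE)
with nonpositive jumps. The Markovian case had been treated by Kharroubi and Pham
\cite{KP} through viscosity solutions.

The difficult point is that intensities can do as well as an arbitrary control
$\alpha$. In \cite{FP}, $\alpha$ is first replaced by a step process. The jump
times and marks of this process are perturbed, and the new compensator is
computed. A small Poisson measure is added, and the compensator is projected on a
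smaller filtration. A reference probability is then recovered by an inverse
Girsanov transformation, and finally the intensity is truncated. Bandini, Cosso,
Fuhrman and Pham \cite[Proposition A.1]{BCFP}, who treat a more general model,
construct approximating point processes with bounded intensity, and their
construction is used again in \cite{DKP}. Fuhrman's survey \cite{F} gives a
simplified account for Markovian coefficients, in which the equality of values
still takes a section, an appendix and preparatory results on point processes.
The recent extension to games in \cite{Per} discretizes time and actions.

The aim of this paper is to prove the theorem of \cite{FP} without these
constructions. We keep a single Poisson measure, with intensity $\lambda(du)\,ds$,
and use two observations. First, if $\rho\le1$ is the metric of the control space
$A$, the density
\begin{equation}\label{intro}
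\nu^k_s(u)=k\,\frac{e^{-k\rho(\alpha_s,u)}}{\int_Ae^{-k\rho(\alpha_s,u')}\,\lambda(du')}
\end{equation}
is positive and bounded. Under the corresponding probability $\P^k$, the process
$I$ is resampled at rate $k$ near the current value of $\alpha$. The conditional
law of $I_s$ is explicit, and it concentrates at $\alpha_s$ by Lebesgue's
differentiation theorem. Second, the BSDE bounds the reward $\Phi$ of the
randomized system almost surely:
\[
\Phi\le Y_t+\int_t^TZ_s\,dW_s .
\]
Hence $\E^k[\Phi]\le Y_t$, although $\nu^k$ need not be admissible in the
randomized problem. Letting $k\to\infty$ gives $v(t,x)\le Y_t$.

Several ingredients come from earlier work. Drawing marks from $\lambda$ near the
value of the control is an idea of \cite{FP}. Intensities split into a large rate
and a density of marks appear in the learning algorithms of \cite{DPW}. The almost
sure bound reflects the stochastic target viewpoint of Bouchard \cite{B}, and is
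the usual way to check minimality, see e.g.\ \cite{FPZ}. Our construction of the
minimal solution is included for completeness. It combines the penalization of
\cite{KP,FP} with the Doob--Meyer argument known from superhedging
\cite{EQ,CKS}. As in \cite[Section 6]{F}, the monotonic limit theorem \cite{Pe} is
not needed. What is new, to our knowledge, is the proof of $v(t,x)\le Y_t$ from
\eqref{intro} and the almost sure bound.

Section 2 describes the control problem. Section 3 introduces the dual problem and
the BSDE, and states the results. Section 4 contains the proofs. The Appendix lists
the classical facts of stochastic calculus that we use. No result from the
literature on randomization is assumed.

\section{The path-dependent control problem}

\subsection{The controlled SDE}

Fix $T>0$. The control space $A$ is a Lusin space, i.e.\ it is homeomorphic to a
Borel subset of a Polish space. In particular it is separable, and we fix a
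compatible metric $\rho\le1$. Let $\bfC^d=C([0,T];\R^d)$, with
$x^*_s=\sup_{r\le s}|x(r)|$ and $\|x\|=x^*_T$, and let $Prog(\bfC^d)$ be the
progressive $\sigma$-algebra of its canonical filtration. The coefficients $b$ and
$\sigma$ are $Prog(\bfC^d)\otimes\calb(A)$-measurable maps from
$[0,T]\times\bfC^d\times A$ to $\R^d$ and $\R^{d\times n}$.

\medskip\noindent{\bf (H1)} The maps $b_s(x,\cdot)$ and $\sigma_s(x,\cdot)$ are
continuous, and for some constant $K_1$ and all $s,x,x',u$,
\begin{align*}
|b_s(x,u)-b_s(x',u)|+|\sigma_s(x,u)-\sigma_s(x',u)|&\le K_1(x-x')^*_s,\\
|b_s(0,u)|+|\sigma_s(0,u)|&\le K_1 .
\end{align*}

A \emph{set-up} $\A=(\Omega,\calf,\G,\Q,W)$ consists of a probability space, any
filtration $\G=(\calg_s)$ satisfying the usual conditions, and an $n$-dimensional
$\G$-Wiener process. The set $\cala(\A)$ of controls consists of all
$\G$-progressive $A$-valued processes. For $(t,x)\in[0,T]\times\bfC^d$ and
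$\alpha\in\cala(\A)$, the equation
\begin{equation}\label{sde}
X^\alpha_s=x(s\wedge t)+\int_t^{s\vee t}b_r(X^\alpha,\alpha_r)\,dr
+\int_t^{s\vee t}\sigma_r(X^\alpha,\alpha_r)\,dW_r,\qquad s\in[0,T],
\end{equation}
has a unique continuous adapted solution \cite[Theorem V.11.2]{RW}. The
Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma give the two usual
estimates: for $p\ge2$ and $\alpha,\beta\in\cala(\A)$,
\begin{align}
\E^\Q\big[\|X^\alpha\|^p\,\big|\,\calg_s\big]
&\le C_p\big(1+((X^\alpha)^*_{s\vee t})^p\big),\label{moment}\\
\E^\Q\|X^\beta-X^\alpha\|^p
&\le C_p\,\E^\Q\int_t^T
\big|(b,\sigma)_s(X^\alpha,\beta_s)-(b,\sigma)_s(X^\alpha,\alpha_s)\big|^p\,ds.
\label{stab}
\end{align}
The constant $C_p$ depends neither on the set-up nor on the controls.

\subsection{Rewards and value}

The rewards are a $Prog(\bfC^d)\otimes\calb(A)$-measurable real function $f$ and a
real function $g$ on $\bfC^d$.

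\medskip\noindent{\bf (H2)} Each $f_s$ is continuous on $\bfC^d\times A$, $g$ is
continuous, and for some constants $K_2,m$ and all $s,x,u$,
\[
|f_s(x,u)|+|g(x)|\le K_2(1+\|x\|^m).
\]

We assume {\bf (H1)} and {\bf (H2)} throughout, with $m\ge2$ without loss of
generality. The gain and the value function, in weak formulation, are
\[
J(t,x,\A,\alpha)=\E^\Q\Big[\int_t^Tf_s(X^\alpha,\alpha_s)\,ds+g(X^\alpha)\Big],
\qquad
v(t,x)=\sup_{\A}\sup_{\alpha\in\cala(\A)}J(t,x,\A,\alpha).
\]

\section{Dual problem and constrained BSDE}

We fix $(t,x)\in[0,T]\times\bfC^d$, a point $a\in A$, and a finite measure
$\lambda$ on $A$ with full topological support.

\subsection{Representation by equivalent measures}

A \emph{dual set-up} $\D=(\Omega,\calf,\P,W,\mu)$ is a probability space, which we
take complete, carrying an $n$-dimensional Wiener process $W$ and an independent
Poisson random measure $\mu=\sum_i\delta_{(S_i,\eta_i)}$ on $(0,\infty)\times A$
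with intensity $\lambda(du)\,ds$. The completed natural filtration $\F=(\calf_s)$
of $(W,\mu)$ satisfies the usual conditions, and $\calp(\F)$ is its predictable
$\sigma$-algebra.

Let $I_s$ be the mark of the last atom of $\mu$ in $(t,s]\times A$, with $I_s=a$ if
there is none (in particular if $s\le t$). Let $X$ solve \eqref{sde} with the
control $I$, and put
\[
\Phi=\int_t^Tf_s(X,I_s)\,ds+g(X).
\]
Let $\calv=\calv(\D)$ be the set of bounded, strictly positive,
$\calp(\F)\otimes\calb(A)$-measurable fields $\nu$. For $\nu\in\calv$ set
\begin{equation}\label{L}
L^\nu_s=\exp\Big(\int_0^s\!\!\int_A(1-\nu_r(u))\,\lambda(du)\,dr\Big)
\prod_{S_i\le s}\nu_{S_i}(\eta_i),\qquad d\P^\nu=L^\nu_T\,d\P .
\end{equation}
Essentially bounded fields give the same family of measures. Since
$N=\mu((0,T]\times A)$ is a Poisson variable,
\begin{equation}\label{L2}
0<L^\nu_s\le e^{T\lambda(A)}(1\vee\sup\nu)^{N}\in L^2(\P),\qquad s\le T.
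\end{equation}
By {\bf (A1)} in the Appendix, $\P^\nu$ is a probability under which $W$ is an
$\F$-Wiener process and $\mu$ has compensator $\nu_s(u)\lambda(du)\,ds$ on $[0,T]$.
The strong and weak dual values are
\[
v_1^*(t,x,a,\lambda,\D)=\sup_{\nu\in\calv(\D)}\E^\nu[\Phi],\qquad
v_2^*(t,x,a,\lambda)=\sup_{\D}v_1^*(t,x,a,\lambda,\D).
\]

\begin{Theorem}[Fuhrman and Pham]\label{main}
For all $t,x,a,\lambda$ we have $v(t,x)=v_2^*(t,x,a,\lambda)$.
\end{Theorem}

\subsection{Representation by a BSDE}

In a dual set-up, let $\cals^2$ be the space of c\`adl\`ag adapted processes with
square integrable supremum on $[0,T]$. Let $L^2(W)$ be the space of predictable
$\R^n$-valued $Z$ with $\E\int_0^T|Z_s|^2ds<\infty$, and $L^2(\tilde\mu)$ the space
of $\calp(\F)\otimes\calb(A)$-measurable real $U$ with
$\E\int_0^T\!\int_A|U_s(u)|^2\lambda(du)\,ds<\infty$. A solution of the BSDE with
nonpositive jumps is a quadruple
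$(Y,Z,U,K)\in\cals^2\times L^2(W)\times L^2(\tilde\mu)\times\cals^2$, with $K$
nondecreasing and $K_0=0$, such that
\begin{equation}\label{bsde}
\left\{
\begin{aligned}
Y_s&=g(X)+\int_s^Tf_r(X,I_r)\,dr+K_T-K_s\\
&\qquad-\int_s^TZ_r\,dW_r-\int_s^T\!\!\int_AU_r(u)\,\mu(dr,du),\qquad s\in[0,T],\\
U&\le0\qquad ds\otimes d\P\otimes d\lambda\text{-a.e.}
\end{aligned}
\right.
\end{equation}
It is \emph{minimal} if $Y\le Y'$ for every solution $(Y',Z',U',K')$. The main
theorem of \cite{FP} is the following.

\begin{Theorem}[Fuhrman and Pham]\label{main2}
For all $t,x,a,\lambda$ and every dual set-up $\D$:
\begin{enumerate}
\item Equation \eqref{bsde} has a minimal solution. The process $Y$ is unique, and
exactly one triple $(Z,U,K)$ with $K$ predictable completes it to a solution. For
$s\le t$, $Y_s$ is deterministic and is the same for all $\D$.
\item We have
\[
v(t,x)=v_1^*(t,x,a,\lambda,\D)=v_2^*(t,x,a,\lambda)=Y_t .
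\]
Thus these quantities are independent of $a$, $\lambda$ and $\D$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For uniqueness of the components other than $Y$, \cite{FP} refers to
\cite[Remark 2.1]{KP}. We understand it with $K$ predictable, which is the usual
convention and is explicit in \cite{F}. Minimality and uniqueness of $Y$ are proved
among all solutions, whether or not $K$ is predictable.
\end{Remark}

\section{Proof of the theorems}

We drop the arguments of $v$, $v_1^*$ and $v_2^*$.

\subsection{Reduction to two propositions}\label{reduction}

We begin with the easy inequality, argued as in \cite{FP}. For any $\D$ and
$\nu\in\calv(\D)$, $(\Omega,\calf,\F,\P^\nu,W)$ is a set-up in which $I$ is a
control with trajectory $X$ and gain $\E^\nu[\Phi]$. Hence
\begin{equation}\label{easy}
v_2^*\le v .
\end{equation}
For the same reason \eqref{moment} holds under $\P^\nu$. With {\bf (H2)} it gives
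\begin{equation}\label{Gamma}
\big|\E^\nu[\Phi\,|\,\calf_s]\big|\le\Gamma:=C(1+\|X\|^m),
\end{equation}
where $C$ is independent of $\nu$ and $s$. The variable $\Gamma$ is square
integrable under every $\P^\nu$, including $\P$, which corresponds to $\nu\equiv1$.

The rest follows from two independent statements.

\begin{Proposition}\label{track}
Let $\A$ be a set-up and $\alpha\in\cala(\A)$. There are a dual set-up
$(\Omega,\calf,\P,W,\mu)$, a filtration $\H\supset\F$, and probabilities
$\P^k\sim\P$ with densities in $L^2(\P)$, such that $W$ is an $\H$-Wiener process
under $\P$ and under every $\P^k$, and
\[
\E^k[\Phi]\longrightarrow J(t,x,\A,\alpha).
\]
\end{Proposition}

\begin{Proposition}\label{hedge}
In every dual set-up, assertion 1 of Theorem \ref{main2} holds,
$Y_t=v_1^*=v_2^*$, and
\begin{equation}\label{super}
\Phi\le v_2^*+\int_t^TZ_s\,dW_s\qquad\P\text{-a.s.}
\end{equation}
\end{Proposition}

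\noindent{\bf Proof of Theorems \ref{main} and \ref{main2}.}
Given $\A$ and $\alpha$, write \eqref{super} in the dual set-up of Proposition
\ref{track}. It also holds $\P^k$-a.s., and by {\bf (A5)} the stochastic integral
is unchanged when computed under $(\H,\P^k)$. By the Cauchy--Schwarz inequality,
$\E^k[(\int_0^T|Z_s|^2ds)^{1/2}]<\infty$. So the integral has zero $\P^k$-mean by
BDG, and $\E^k[\Phi]\le v_2^*$. Letting $k\to\infty$ we get
$J(t,x,\A,\alpha)\le v_2^*$, hence $v\le v_2^*$. Together with \eqref{easy} and
Proposition \ref{hedge}, this proves both theorems.\qed

\subsection{Proof of Proposition \ref{track}}

For $k\ge1$ and $c,u\in A$ let
\[
p_k(c,u)=\frac{e^{-k\rho(c,u)}}{\int_Ae^{-k\rho(c,u')}\,\lambda(du')} .
\]
This function is continuous, $0<p_k\le e^k/\lambda(A)$, and
$\int_Ap_k(c,u)\lambda(du)=1$. The approximation rests on a deterministic lemma.

\begin{Lemma}\label{lebesgue}
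For a Borel map $\alpha:[t,T]\to A$, define probabilities on $A$ by
\begin{equation}\label{pi}
\pi^k_s(du)=e^{-k(s-t)}\delta_a(du)
+\Big(\int_t^ske^{-k(s-r)}p_k(\alpha_r,u)\,dr\Big)\lambda(du).
\end{equation}
Then $\pi^k_s\to\delta_{\alpha_s}$ weakly for almost every $s\in[t,T]$.
\end{Lemma}

\noindent{\bf Proof.}
Let $B$ be the open ball with centre $c\in A$ and radius $\eps>0$. By full support,
$\lambda(B)>0$. Let $c'\in A$ and $\ell=\rho(c',c)$. The denominator of
$p_k(c',u)$ is at least $e^{-k(\ell+\eps)}\lambda(B)$. If $\rho(u,c)>2\ell+2\eps$,
its numerator is at most $e^{-k(\ell+2\eps)}$. Therefore
\[
\int_A\rho(u,c)\,p_k(c',u)\,\lambda(du)
\le2\rho(c',c)+2\eps+e^{-k\eps}\lambda(A)/\lambda(B).
\]
Take $c'=\alpha_r$, integrate in $r$, and let $k\to\infty$ and then $\eps\to0$. If
$s>t$ is a Lebesgue point of the bounded function $r\mapsto\rho(\alpha_r,c)$, we
obtain
\[
\limsup_k\int_A\rho(u,c)\,\pi^k_s(du)
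\le2\lim_k\int_t^ske^{-k(s-r)}\rho(\alpha_r,c)\,dr=2\rho(\alpha_s,c),
\]
and so $\limsup_k\int_A\rho(u,\alpha_s)\,\pi^k_s(du)\le3\rho(\alpha_s,c)$. For
almost every $s$ this holds for all $c$ in a countable dense subset of $A$, and the
last upper limit is then zero.\qed

\medskip
Now let $\A=(\Omega',\calf',\G,\Q,W)$ and $\alpha\in\cala(\A)$. Take a Poisson
measure $\mu$ with intensity $\lambda(du)\,ds$ on another space
$(\Omega'',\calf'',\P'')$, with natural filtration $(\calf''_s)$. The completed
product $(\Omega,\calf,\P)$ of the two spaces, with $W$ and $\mu$, is a dual
set-up. We choose its process $X$ to be $\calf'\otimes\calf''$-measurable. Let
$\H$ be the usual augmentation of $(\calg_s\otimes\calf''_s)$. It contains $\F$,
and $W$ is an $\H$-Wiener process under $\P$.

Define $L^k$ by the formula in \eqref{L}, with
\[
\nu^k_s(u)=k\,p_k(\alpha_s,u).
\]
The bound \eqref{L2} applies to $L^k$. Since $\alpha$ is progressive, $L^k_s$ is
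$\calg_s\otimes\calf''_s$-measurable. For fixed $\omega'\in\Omega'$ the field
$\nu^k$ is deterministic. By {\bf (A1)}, $L^k(\omega',\cdot)$ is then a
$\P''$-martingale with mean one, and under
$d\P^k_{\omega'}=L^k_T(\omega',\cdot)\,d\P''$ the measure $\mu$ is Poisson on
$(0,T]\times A$ with intensity $\nu^k_s(u)\lambda(du)\,ds$. We set
\begin{equation}\label{Pk}
\P^k(d\omega',d\omega'')=L^k_T\,\P(d\omega',d\omega'')
=\Q(d\omega')\,\P^k_{\omega'}(d\omega'').
\end{equation}

\begin{Lemma}\label{law}
{\rm (i)} $W$ is an $\H$-Wiener process under $\P^k$.

{\rm (ii)} For $s\in[t,T]$, the law of $I_s$ under $\P^k_{\omega'}$ is the measure
$\pi^k_s$ associated with the path $\alpha(\omega')$.
\end{Lemma}

\noindent{\bf Proof.}
(i) Let $s<r$, let $H$ be bounded and $\calg_s\otimes\calf''_s$-measurable, and let
$\varphi$ be bounded and Borel. We use the martingale property in $\omega''$, and
then the $\P$-independence of $W_r-W_s$ and $\calg_s\otimes\calf''_s$:
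\[
\E^k[H\varphi(W_r-W_s)]=\E[L^k_sH\,\varphi(W_r-W_s)]
=\E^k[H]\;\E^\Q[\varphi(W_r-W_s)].
\]
The Wiener property passes to the usual augmentation.

(ii) Atoms arrive at the constant rate $\int_A\nu^k_r\,d\lambda=k$. With
probability $e^{-k(s-t)}$ there is none in $(t,s]$. The last one in $(t,s]$ falls in
$dr\,du$ with probability $e^{-k(s-r)}\nu^k_r(u)\lambda(du)\,dr$. This is
\eqref{pi}.\qed

\medskip
\noindent{\bf End of the proof of Proposition \ref{track}.}
By Lemma \ref{law}(i) and {\bf (A5)}, $X$ and $X^\alpha$ are the trajectories of
the controls $I$ and $\alpha$ in the set-up $(\Omega,\calf,\H,\P^k,W)$. Put
\[
\Delta_s(u)=\big|(b,\sigma)_s(X^\alpha,u)-(b,\sigma)_s(X^\alpha,\alpha_s)\big|^{2m}.
\]
This field does not depend on $\omega''$. It is continuous in $u$, vanishes at
$u=\alpha_s$, and is bounded by $C(1+\|X^\alpha\|^{2m})\in L^1(\Q)$. By
\eqref{stab}, \eqref{Pk}, the two lemmas and dominated convergence,
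\[
\E^k\|X-X^\alpha\|^{2m}
\le C_{2m}\,\E^\Q\int_t^T\!\!\int_A\Delta_s(u)\,\pi^k_s(du)\,ds\longrightarrow0 .
\]
We may pass to a subsequence, and so assume that
$\E^k_{\omega'}\|X-X^\alpha\|^{2m}\to0$ for $\Q$-almost every $\omega'$.

Fix such an $\omega'$, so that $X^\alpha$ and $\alpha$ are deterministic. Under
$\P^k_{\omega'}$, $X$ converges in law to the constant $X^\alpha$. For almost every
$s$, by the two lemmas, $(X,I_s)$ converges in law to the constant
$(X^\alpha,\alpha_s)$. By {\bf (H2)}, $f_s$ and $g$ are continuous, and
$f_s(X,I_s)$ and $g(X)$ are bounded in $L^2(\P^k_{\omega'})$ uniformly in $k$ and
$s$. So their expectations converge, and by bounded convergence in $s$,
\[
\E^k_{\omega'}[\Phi]\longrightarrow\int_t^Tf_s(X^\alpha,\alpha_s)\,ds+g(X^\alpha).
\]
As functions of $\omega'$, the left-hand sides are bounded in $L^2(\Q)$, because
$\sup_k\E^k[\Phi^2]<\infty$ by \eqref{moment}. We may thus integrate with respect
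to $\Q$, which gives $\E^k[\Phi]\to J(t,x,\A,\alpha)$.\qed

\subsection{Proof of Proposition \ref{hedge}}

Fix a dual set-up. For $r\le t$, $f_r(X,I_r)=f_r(x,a)$ is deterministic. We can
therefore take as unknown the adapted process $V_s=Y_s+\int_t^sf_r(X,I_r)\,dr$,
$s\in[0,T]$, where $\int_t^s=-\int_s^t$ if $s<t$. Then $V_t=Y_t$, and \eqref{bsde}
becomes
\begin{equation}\label{V}
V_s=\Phi+K_T-K_s-\int_s^TZ_r\,dW_r-\int_s^T\!\!\int_AU_r(u)\,\mu(dr,du),
\qquad U\le0 .
\end{equation}
For $\nu\in\calv$, $Z\in L^2(W)$ and $U\in L^2(\tilde\mu)$, the process
\[
M^\nu(Z,U)=\int_0^\cdot Z_r\,dW_r
+\int_0^\cdot\!\!\int_AU_r(u)\big(\mu(dr,du)-\nu_r(u)\lambda(du)\,dr\big)
\]
is a $\P^\nu$-martingale. Indeed $(\int_0^T|Z|^2dr)^{1/2}$ and
$\int_0^T\!\int_A|U|\nu\,d\lambda\,dr$ lie in $L^2(\P)$, hence in $L^1(\P^\nu)$ by
\eqref{L2}.

\begin{Lemma}\label{snell}
There is $V\in\cals^2$ which is a supermartingale under every $\P^\nu$,
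$\nu\in\calv$, and satisfies $|V|\le\Gamma$ and
\begin{equation}\label{ess}
V_s=\esssup_{\nu\in\calv}\E^\nu[\Phi\,|\,\calf_s],\qquad s\in[0,T].
\end{equation}
Moreover $V_s=v_1^*=v_2^*$ for $s\le t$.
\end{Lemma}

\noindent{\bf Proof.}
For $j\ge1$, {\bf (A2)} with $h(U)=\int_A(jU^+-U)\,d\lambda$ gives a unique
solution of
\begin{equation}\label{pen}
V^j_s=\Phi+j\int_s^T\!\!\int_A(U^j_r)^+d\lambda\,dr
-\int_s^TZ^j_r\,dW_r-\int_s^T\!\!\int_AU^j_r(u)\,\mu(dr,du).
\end{equation}
Since $M^\nu(Z^j,U^j)$ is a $\P^\nu$-martingale,
\[
V^j_s=\E^\nu\Big[\Phi+\int_s^T\!\!\int_A\big(j(U^j_r)^+-\nu_rU^j_r\big)\,d\lambda\,dr
\,\Big|\,\calf_s\Big].
\]
If $\nu\le j$, the integrand is nonnegative, so $V^j$ is a
$\P^\nu$-supermartingale with terminal value $\Phi$. For $0<\eps<1$ and
$\nu=j1_{\{U^j\ge0\}}+\eps(1+|U^j|)^{-1}1_{\{U^j<0\}}$, the integrand is at most
$\eps$. Hence
\[
V^j_s=\esssup_{\nu\in\calv,\ \nu\le j}\E^\nu[\Phi\,|\,\calf_s].
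\]
Thus $V^j$ increases with $j$, and $|V^j|\le\Gamma$ by \eqref{Gamma}. The limit $V$
satisfies \eqref{ess}, because each $\nu$ is bounded. It is a
$\P^\nu$-supermartingale by dominated convergence, and it is c\`adl\`ag by
{\bf (A3)}.

The variable $\Phi$ depends only on the increments of $(W,\mu)$ after $t$. Solve
\eqref{pen} on $[t,T]$ in the completed filtration of these increments. The value
at $t$ is a constant. Extend the solution to $[0,t]$ by this constant, with $Z^j=0$
and $U^j=0$. By uniqueness we have found $V^j$, which is therefore a deterministic
constant on $[0,t]$. This constant is the same in all dual set-ups. Indeed, solve
\eqref{sde} with the control $I$, and then \eqref{pen}, on the canonical space of
$(W,\mu)$. By {\bf (A5)} and uniqueness, composing with $(W,\mu)$ gives the
solutions in $\D$.

So on $[0,t]$ the process $V$ is a constant that does not depend on $\D$. By
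\eqref{ess} at $s=0$ this constant is $v_1^*$, which consequently equals
$v_2^*$.\qed

\medskip
\noindent{\bf End of the proof of Proposition \ref{hedge}.}

\smallskip\noindent$\bullet$ \emph{Existence.}
By {\bf (A4)} and {\bf (A2)}, applied under $\P$, we can write
$V=V_0+M^1(Z,U)-D$, where $Z\in L^2(W)$, $U\in L^2(\tilde\mu)$, and $D\in\cals^2$
is predictable and nondecreasing with $D_0=0$. Put
$K=D+\int_0^\cdot\!\int_AU\,d\lambda\,dr$. This process is predictable, belongs to
$\cals^2$, and the equality in \eqref{V} holds since $V_T=\Phi$. For every
$\nu\in\calv$,
\begin{equation}\label{dec}
V=V_0+M^\nu(Z,U)-D^\nu,\qquad
D^\nu:=K-\int_0^\cdot\!\!\int_A\nu_rU_r\,d\lambda\,dr .
\end{equation}
Here $D^\nu$ is predictable of finite variation and $V$ is a
$\P^\nu$-supermartingale. By {\bf (A4)} under $\P^\nu$, $D^\nu$ is nondecreasing.
Taking $\nu\equiv1/j$ and letting $j\to\infty$ shows that $K$ is nondecreasing.
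Taking $\nu=1+j1_{\{U>0\}}$ gives
\[
j\int_0^T\!\!\int_AU_r^+\,d\lambda\,dr\le D_T\qquad\text{for all }j,
\]
so that $U\le0$ a.e. Thus $(V,Z,U,K)$ solves \eqref{V}.

\smallskip\noindent$\bullet$ \emph{Minimality.}
Let $(V',Z',U',K')$ be any solution of \eqref{V}. The integral of $(U')^+$ with
respect to $\mu$ has zero mean, so it vanishes. As $K'$ is nondecreasing,
\begin{equation}\label{super2}
\Phi\le V'_s+\int_s^TZ'_r\,dW_r .
\end{equation}
Hence $\E^\nu[\Phi\,|\,\calf_s]\le V'_s$ for all $\nu\in\calv$, and $V\le V'$ by
\eqref{ess} and right-continuity.

\smallskip\noindent$\bullet$ \emph{Uniqueness and value.}
Minimality determines $V$. If $(Z,U,K)$ completes $V$ to a solution with $K$
predictable, then \eqref{dec} holds with $\nu\equiv1$. So {\bf (A4)} determines
$M^1(Z,U)$, hence $Z$ and $U$, hence $K$. By Lemma \ref{snell},
\[
Y_s=v_2^*+\int_s^tf_r(x,a)\,dr,\qquad s\le t,
\]
which is deterministic and independent of $\D$. Finally, \eqref{super} is
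\eqref{super2} for the minimal solution at $s=t$.\qed

\appendix
\section{Appendix: classical facts of stochastic calculus}

\noindent{\bf (A1)} \emph{Change of intensity}
\cite[Section III.3 and Theorem II.4.8]{JS}. In a dual set-up, for $\nu\in\calv$,
$L^\nu$ is a local martingale, hence a martingale on $[0,T]$ by \eqref{L2}. Under
$\P^\nu$, $W$ is an $\F$-Wiener process and $\mu$ has compensator
$\nu_s(u)\lambda(du)\,ds$ on $[0,T]$. If $\nu$ is deterministic, $\mu$ is a Poisson
measure with this intensity under $\P^\nu$. The statements on $L^\nu$ and $\mu$
also hold in the absence of $W$.

\medskip\noindent{\bf (A2)} \emph{Martingale representation and Lipschitz BSDEs}
\cite[Section 2]{TL}. In a dual set-up, let $\tilde\mu=\mu-\lambda(du)\,ds$. Every
square integrable martingale on $[0,T]$ starting from zero equals
$\int Z\,dW+\iint U\,d\tilde\mu$ for a unique
$(Z,U)\in L^2(W)\times L^2(\tilde\mu)$. If $\xi\in L^2(\calf_T)$ and
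$h:L^2(\lambda)\to\R$ is Lipschitz, the equation
\[
V_s=\xi+\int_s^Th(U_r)\,dr-\int_s^TZ_r\,dW_r
-\int_s^T\!\!\int_AU_r(u)\,\tilde\mu(dr,du)
\]
has a unique solution in $\cals^2\times L^2(W)\times L^2(\tilde\mu)$.

\medskip\noindent{\bf (A3)} \emph{Increasing limits} \cite[Theorem VI.18]{DM}.
Under the usual conditions, the limit of an increasing sequence of c\`adl\`ag
supermartingales, all bounded in absolute value by one integrable variable, has
almost surely c\`adl\`ag paths.

\medskip\noindent{\bf (A4)} \emph{Doob--Meyer decomposition}
\cite[Chapter VII]{DM}. Under the usual conditions, a c\`adl\`ag supermartingale
$V$ on $[0,T]$ with $\sup_s|V_s|\in L^2$ can be written $V=V_0+M-D$, where $M$ is a
square integrable martingale, $D$ is predictable and nondecreasing, $D_T\in L^2$
and $M_0=D_0=0$. The decomposition is unique among those in which $M$ is a local
martingale and $D$ is predictable of finite variation.

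\medskip\noindent{\bf (A5)} \emph{Invariance of stochastic integrals}
\cite[Chapters II and IV]{Pr}. An It\^o integral with respect to $W$ is unchanged by
an enlargement of the filtration, or an equivalent change of probability, that
keeps $W$ a Wiener process. Stochastic integrals also commute with composition by a
measure-preserving map, the filtration being pulled back along it. These facts are
clear for elementary integrands and extend by limits in probability.

\small
\begin{thebibliography}{99}

\bibitem{BCFP} Bandini, E., Cosso, A., Fuhrman, M. and H. Pham (2015):
``Randomization method and backward SDEs for optimal control of partially observed
path-dependent stochastic systems'', arXiv:1511.09274.

\bibitem{B} Bouchard, B. (2009): ``A stochastic target formulation for optimal
switching problems in finite horizon'', {\it Stochastics}, {\bf 81}, 171--197.

\bibitem{CKS} Cvitani\'c, J., Karatzas, I. and H.M. Soner (1998): ``Backward
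stochastic differential equations with constraints on the gains-process'',
{\it Ann. Probab.}, {\bf 26}, 1522--1551.

\bibitem{DM} Dellacherie, C. and P.-A. Meyer (1982): Probabilities and Potential B.
North-Holland.

\bibitem{DKP} Denkert, R., Kharroubi, I. and H. Pham (2024): ``A randomisation
method for mean-field control problems with common noise'', arXiv:2412.20782.

\bibitem{DPW} Denkert, R., Pham, H. and X. Warin (2024): ``Control randomisation
approach for policy gradient and application to reinforcement learning in optimal
switching'', arXiv:2404.17939.

\bibitem{EQ} El Karoui, N. and M.-C. Quenez (1995): ``Dynamic programming and
pricing of contingent claims in an incomplete market'', {\it SIAM J. Control
Optim.}, {\bf 33}, 29--66.

\bibitem{F} Fuhrman, M. (2025): ``The randomization method in stochastic optimal
control'', arXiv:2502.06356.

\bibitem{FP} Fuhrman, M. and H. Pham (2013): ``Dual and backward SDE representation
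for optimal control of non-Markovian SDEs'', arXiv:1310.6943. Published as
``Randomized and backward SDE representation for optimal control of non-Markovian
SDEs'', {\it Ann. Appl. Probab.}, {\bf 25} (2015), 2134--2167.

\bibitem{FPZ} Fuhrman, M., Pham, H. and F. Zeni (2015): ``Non-Markovian optimal
stopping problems and constrained BSDEs with jump'', arXiv:1502.05422.

\bibitem{JS} Jacod, J. and A.N. Shiryaev (2003): Limit Theorems for Stochastic
Processes, 2nd ed. Springer.

\bibitem{KP} Kharroubi, I. and H. Pham (2015): ``Feynman--Kac representation for
Hamilton--Jacobi--Bellman IPDE'', {\it Ann. Probab.}, {\bf 43}, 1823--1865;
arXiv:1212.2000.

\bibitem{Pe} Peng, S. (1999): ``Monotonic limit theorem of BSDE and nonlinear
decomposition theorem of Doob--Meyer's type'', {\it Probab. Theory Related Fields},
{\bf 113}, 473--499.

\bibitem{Per} Perninge, M. (2026): ``A nonlinear Snell envelope representation for
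path-dependent controller-stopper games'', arXiv:2606.10494.

\bibitem{Pr} Protter, P. (2005): Stochastic Integration and Differential Equations,
2nd ed. Springer.

\bibitem{RW} Rogers, L.C.G. and D. Williams (2000): Diffusions, Markov Processes
and Martingales, Vol. 2. Cambridge University Press.

\bibitem{TL} Tang, S. and X. Li (1994): ``Necessary conditions for optimal control
of stochastic systems with random jumps'', {\it SIAM J. Control Optim.}, {\bf 32},
1447--1475.

\end{thebibliography}
\end{document}
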